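\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{The continuity equation with an integrable damping term:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colombo, Crippa and Spirito proved that the continuity equation with a $BV$ vector field and an integrable damping term has a unique renormalized solution, given by the classical formula along the flow. We give a short proof of their theorem. The argument rests on one duality lemma, which turns a transport equation for a bounded function into an ordinary differential equation along almost every trajectory. Applied to the density of the flow, the lemma gives existence. Applied to the arctangent of a solution, it gives uniqueness. No logarithmic estimate and no approximation of the vector field are needed, and the damping may be only locally integrable.
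\end{abstract}

\section{Introduction}

The subject of this note is the initial value problem
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t u+\nabla\cdot(bu)=cu &\text{in }(0,T)\times\R^d,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
for a scalar unknown $u$, a vector field $b$ and a scalar coefficient $c$, called the \emph{damping}. For smooth data it is solved by characteristics. If $X$ is the flow of $b$ and $JX$ is its Jacobian, then
\begin{equation}\label{eq:U}
u(t,X(t,x))=U(t,x):=\frac{u_0(x)}{JX(t,x)}\exp\Big(\int_0^t c(s,X(s,x))\,ds\Big).
\end{equation}

The theory of DiPerna and Lions \cite{DL}, extended to $BV$ fields by Ambrosio \cite{A} and surveyed in \cite{AC}, covers nonsmooth $b$ when $c$ is bounded in space. If $c$ is merely integrable, the function in \eqref{eq:U} need not be locally integrable, and the equation has to be understood in the renormalized sense. Colombo, Crippa and Spirito \cite[Theorem 2.7]{CCS} showed that \eqref{eq:U} is then the only renormalized solution; see also their account in \cite{CCS2}.

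Their proof has two separate parts. For existence, they obtain the change of variables formula for $X$ by mollifying $b$, using the stability of flows, superlevel estimates and Egorov's theorem. For uniqueness, they first show that the difference of two renormalized solutions is renormalized. They then prove a logarithmic estimate in the spirit of \cite{ALM,CDL}, with test functions whose decay is adapted to the growth of $b$.

We replace both parts with a single computation. Suppose that $w$ is bounded and $\partial_tw+b\cdot\nabla w=f$. Let $A$ be a set of initial points whose trajectories stay in a fixed ball, and let $\rho$ be the density of the image of $\Leb{d}|_A$ under $X(t,\cdot)$. Then $\rho$ is a bounded, compactly supported solution of $\partial_t\rho+\nabla\cdot(b\rho)=0$, so by the product rule
\[
\frac{d}{dt}\int_A w(t,X)\,dx=\frac{d}{dt}\int_{\R^d}w\rho\,dx=\int_{\R^d}f\rho\,dx=\int_A f(t,X)\,dx .
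\]
Since $A$ is arbitrary, $\frac{d}{dt}w(t,X)=f(t,X)$ on almost every trajectory. When $w$ is the density of the flow, this is the equation for $1/JX$, and the change of variables formula follows. When $w=\arctan u$, it says that $\theta=w(t,X)$ solves
\[
\dot\theta=(c-\nabla\cdot b)(t,X)\,\sin\theta\cos\theta .
\]
On almost every trajectory the coefficient is integrable in time, so Gronwall's lemma gives uniqueness.

We take two results from the literature: the existence of the flow and Ambrosio's renormalization theorem for bounded solutions. Both are also used in \cite{CCS}, and neither involves the damping. Everything else is proved below, including the invertibility of the flow.

Several ideas in the argument are not new. The arctangent is used in \cite[Lemma 4.1]{CCS}, where the Lipschitz continuity of $\sin\theta\cos\theta$ serves to justify a passage to the limit. Our final verification of existence is the chain rule computation of \cite[Section 3]{CCS}. The identity $\frac{d}{dt}w(t,X)=f(t,X)$ and the formula for the density of the flow are known in the DiPerna--Lions theory, see \cite{AC}. De Lellis, Gwiazda and \'Swierczewska-Gwiazda \cite{DGS} derive the former by smooth approximation, for Sobolev fields, and use it to solve transport equations with integral terms; see \cite{CC} for another proof of uniqueness along the flow. Duality arguments go back to \cite{DL}, products of a solution with a transported density are used in \cite{ABDL,D}, and the restriction to trajectories that stay in a bounded set is used in \cite{ACF}. Our contribution is to observe that the computation above proves the whole theorem of \cite{CCS}, and requires only local integrability of $c$.

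\smallskip
Section~\ref{sec:prel} contains the definitions, the two quoted results and the main theorem. The duality lemma is proved in Section~\ref{sec:traj}. Existence and uniqueness are deduced from it in Sections~\ref{sec:ex} and~\ref{sec:un}.

\section{Preliminaries and statement of the main result}\label{sec:prel}

We write $B_R$ for the open ball of radius $R$ about the origin, $\Leb{d}$ for Lebesgue measure and $\sharp$ for the push-forward. We set $Q=[0,T]\times\R^d$, and $L^1_\loc(Q)$ is the space of functions integrable on $[0,T]\times B_R$ for every $R$. Measurable functions are replaced by Borel representatives. Throughout, the vector field satisfies
\begin{equation}\label{eq:hyp}
\begin{gathered}
b\in L^1((0,T);BV_\loc(\R^d;\R^d)),\qquad \nabla\cdot b\in L^1((0,T);L^\infty(\R^d)),\\
\frac{|b|}{1+|x|}\in L^1((0,T);L^1(\R^d))+L^1((0,T);L^\infty(\R^d)).
\end{gathered}
\end{equation}
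For a smooth function $\varphi$ we have $\nabla\cdot(\varphi b)=b\cdot\nabla\varphi+\varphi\,\nabla\cdot b$. For a bounded function $w$, the expression $b\cdot\nabla w$ stands for the distribution $\nabla\cdot(bw)-w\,\nabla\cdot b$.

We shall use both forward and backward flows, so we first give a definition with no initial condition.

\begin{definition}\label{def:family}
Let $0<\tau\le T$. A Borel map $Z:[0,\tau]\times\R^d\to\R^d$ is a regular family of trajectories of $b$ on $[0,\tau]$ if
\begin{itemize}
\item[(i)] for a.e.\ $x$, the curve $Z(\cdot,x)$ is absolutely continuous and $\partial_tZ(t,x)=b(t,Z(t,x))$ for a.e.\ $t$;
\item[(ii)] there is a constant $C$ such that $Z(t,\cdot)_\sharp\Leb{d}\le C\Leb{d}$ for all $t\in[0,\tau]$.
\end{itemize}
A regular Lagrangian flow of $b$ is a regular family $X$ on $[0,T]$ with $X(0,x)=x$.
\end{definition}

After a change on a null set of points $x$, all the curves $Z(\cdot,x)$ are continuous. Hence the Borel sets
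\begin{equation}\label{eq:GR}
G_R=\Big\{x\in B_R:\ \max_{0\le s\le\tau}|Z(s,x)|<R\Big\}
\end{equation}
increase to $\R^d$ as $R\to\infty$. By (ii), every $g\in L^1_\loc(Q)$ satisfies
\begin{equation}\label{eq:int}
\int_{G_R}\int_0^\tau|g(s,Z(s,x))|\,ds\,dx\le C\int_0^\tau\int_{B_R}|g|\,dx\,ds<\infty .
\end{equation}
In particular $g$ is integrable in time along almost every trajectory.

These are the two results that we quote.

\begin{theorem}[{\cite{DL,A}; see \cite[Sections 3--5]{AC}}]\label{thm:flow}
A vector field satisfying \eqref{eq:hyp} has a regular Lagrangian flow, unique up to a null set of initial points.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.5]{A}; see \cite[Section 5]{AC}}]\label{thm:ren}
Let $b\in L^1_\loc(\R;BV_\loc(\R^d;\R^d))$ with $\nabla\cdot b\in L^1_\loc(\R\times\R^d)$. Suppose that $w\in L^\infty(\R\times\R^d)$ and $f\in L^1_\loc(\R\times\R^d)$ satisfy $\partial_tw+b\cdot\nabla w=f$ in distributions. Then $\partial_t\gamma(w)+b\cdot\nabla\gamma(w)=\gamma'(w)f$ in distributions for every $\gamma\in C^1(\R)$.
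\end{theorem}

We need only $\gamma(z)=z^2$. If $w_1,w_2$ are bounded solutions with sources $f_1,f_2$, then applying the theorem to $w_1+w_2$ and $w_1-w_2$ and subtracting gives the product rule
\begin{equation}\label{eq:prod}
\partial_t(w_1w_2)+b\cdot\nabla(w_1w_2)=w_2f_1+w_1f_2 .
\end{equation}

From now on $X$ is the regular Lagrangian flow of $b$. As in \cite{CCS}, its Jacobian is defined by
\[
JX(t,x)=\exp\Big(\int_0^t\nabla\cdot b(s,X(s,x))\,ds\Big),
\]
and the notion of solution is the following.

\begin{definition}\label{def:ren}
Let $c\in L^1_\loc(Q)$ and let $u_0:\R^d\to\R$ be measurable. A measurable function $u:Q\to\R$ is a renormalized solution of \eqref{eq:pde} if
\begin{equation}\label{eq:ren}
\begin{split}
\int_{\R^d}\phi(0,\cdot)\beta(u_0)\,dx+\int_0^T\!\!\int_{\R^d}\Big[&\beta(u)\big(\partial_t\phi+\nabla\cdot(\phi b)\big)\\
&+\phi\,(c-\nabla\cdot b)\,u\beta'(u)\Big]dx\,dt=0
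\end{split}
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\R^d)$ and all $\beta\in C^1(\R)$ such that $\beta(0)=0$ and both $\beta(z)$ and $z\beta'(z)$ are bounded. Solutions that agree a.e.\ in $Q$ are identified.
\end{definition}

For $c\in L^1((0,T)\times\R^d)$, the next statement is \cite[Theorem 2.7]{CCS}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, let $c\in L^1_\loc(Q)$ and let $u_0:\R^d\to\R$ be measurable. Then \eqref{eq:pde} has exactly one renormalized solution, namely
\begin{equation}\label{eq:formula}
u(t,x)=\frac{u_0(X^{-1}(t,x))}{JX(t,X^{-1}(t,x))}\exp\Big(\int_0^tc\big(s,X(s,X^{-1}(t,x))\big)\,ds\Big),
\end{equation}
where $X^{-1}(t,\cdot)$ is the a.e.\ inverse of $X(t,\cdot)$.
\end{theorem}

The inverse is constructed in Lemma~\ref{lem:jac}. By \eqref{eq:int}, the function $U$ in \eqref{eq:U} is defined and absolutely continuous in $t$ for a.e.\ $x$, and it solves
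\begin{equation}\label{eq:Uode}
\partial_tU=(c-\nabla\cdot b)(t,X)\,U,\qquad U(0,x)=u_0(x).
\end{equation}
We set $U=0$ for the remaining $x$. Formula \eqref{eq:formula} reads $u(t,x)=U(t,X^{-1}(t,x))$.

\section{Solutions along trajectories}\label{sec:traj}

In this section $Z$ is a regular family of trajectories of $b$ on $[0,\tau]$. For a bounded Borel function $w$ on $[0,\tau]\times\R^d$, we use the equation $\partial_tw+b\cdot\nabla w=f$ in the integrated form
\begin{equation}\label{eq:weak}
\int_{\R^d}\varphi\,\big[w(t,\cdot)-w(0,\cdot)\big]\,dx=\int_0^t\!\!\int_{\R^d}\big[w\,\nabla\cdot(\varphi b)+\varphi f\big]\,dx\,ds
\qquad\forall\varphi\in C_c^\infty(\R^d).
\end{equation}
We first record that the densities carried by $Z$ solve the continuity equation.

\begin{lemma}\label{lem:dens}
For every bounded Borel function $h:\R^d\to\R$ there is a bounded Borel function $\rho_h$ on $[0,\tau]\times\R^d$ such that, for every $t\in[0,\tau]$,
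\[
Z(t,\cdot)_\sharp(h\Leb{d})=\rho_h(t,\cdot)\Leb{d},
\]
and \eqref{eq:weak} holds with $w=\rho_h$ and $f=-\rho_h\nabla\cdot b$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:family}(ii), the push-forward has a density bounded by $C\sup|h|$. Its average over the ball of centre $y$ and radius $1/n$ is a Borel function of $(t,y)$, and we let $\rho_h(t,y)$ be the upper limit of these averages as $n\to\infty$. By Definition~\ref{def:family}(i), for a.e.\ $x$,
\[
\varphi(Z(t,x))-\varphi(Z(0,x))=\int_0^t(b\cdot\nabla\varphi)(s,Z(s,x))\,ds .
\]
We multiply by $h(x)$ and integrate in $x$. Fubini's theorem applies by (ii), because $b\cdot\nabla\varphi$ is integrable. The right-hand side becomes $\int_0^t\int\rho_h\,b\cdot\nabla\varphi\,dx\,ds$, which gives \eqref{eq:weak}.
\end{proof}

\begin{lemma}[Reduction to an ODE]\label{lem:key}
Let $a\in L^1_\loc(Q)$, let $F:\R\to\R$ be Lipschitz and let $w$ be a bounded Borel function on $[0,\tau]\times\R^d$. Assume that \eqref{eq:weak} holds with $f=aF(w)$ for all $t$ in a set $I\subset[0,\tau]$ of full measure. Then for every $t\in I$
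\[
w(t,Z(t,x))=\theta(t,x)\qquad\text{for a.e.\ }x,
\]
where $\theta(\cdot,x)$ is, for a.e.\ $x$, the only absolutely continuous solution of
\begin{equation}\label{eq:ode}
\partial_s\theta=a(s,Z(s,x))\,F(\theta),\qquad\theta(0,x)=w(0,Z(0,x)).
\end{equation}
\end{lemma}

\begin{proof}
Since $f\in L^1_\loc$, by \eqref{eq:int} we can define, for a.e.\ $x$, the absolutely continuous function
\begin{equation}\label{eq:theta}
\theta(t,x)=w(0,Z(0,x))+\int_0^tf(s,Z(s,x))\,ds,\qquad t\in[0,\tau].
\end{equation}

{\it Step 1: duality.} Fix $t\in I$, $R>0$ and a Borel subset $A$ of the set $G_R$ in \eqref{eq:GR}. Let $\rho=\rho_h$ with $h=1_A$. Then $\rho(s,\cdot)$ vanishes a.e.\ outside $B_R$ for every $s$.

We restrict all functions to the time interval $[0,t]$ and then extend them to $\R$ as follows. The functions $b$ and $f$ are extended by zero. The functions $w$ and $\rho$ are extended by their values at time $0$ for $s<0$, and by their values at time $t$ for $s>t$. Because $t\in I$, the identities \eqref{eq:weak} for $w$ and for $\rho$ now hold at almost every time in $\R$. Differentiating them in time, and using the density of sums of test functions of the form $\eta(s)\varphi(x)$, we get
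\[
\partial_sw+b\cdot\nabla w=f,\qquad\partial_s\rho+b\cdot\nabla\rho=-\rho\,\nabla\cdot b
\]
in distributions on $\R\times\R^d$. The product rule \eqref{eq:prod} yields
\[
\partial_s(w\rho)+\nabla\cdot(b\,w\rho)=f\rho .
\]
We test this equation with $\eta(s)\chi(x)$, where $\eta\in C_c^\infty(\R)$ equals $1$ on $[0,t]$ and $\chi\in C_c^\infty(\R^d)$ equals $1$ on $B_R$. The divergence term gives no contribution, and $w\rho$ is constant in time on each side of $[0,t]$. Therefore
\[
\int_{\R^d}(w\rho)(t,\cdot)\,dx-\int_{\R^d}(w\rho)(0,\cdot)\,dx=\int_0^t\!\!\int_{\R^d}f\rho\,dx\,ds .
\]
By the definition of $\rho$, this is
\[
\int_A\big[w(t,Z(t,x))-\theta(t,x)\big]\,dx=0 .
\]
The integrand belongs to $L^1(G_R)$ by \eqref{eq:int}. As $A$ and $R$ are arbitrary, $w(t,Z(t,x))=\theta(t,x)$ for a.e.\ $x\in\R^d$.

{\it Step 2: the ODE.} By Step 1 and Fubini's theorem, for a.e.\ $x$ we have $w(s,Z(s,x))=\theta(s,x)$ for a.e.\ $s$. Inserting this in \eqref{eq:theta} shows that $\theta(\cdot,x)$ solves \eqref{eq:ode}. Since $F$ is Lipschitz and $a(\cdot,Z(\cdot,x))\in L^1(0,\tau)$ for a.e.\ $x$, Gronwall's lemma shows that there is no other solution.
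\end{proof}

\section{Existence}\label{sec:ex}

We begin by applying Lemma~\ref{lem:key} to the densities carried by $X$.

\begin{lemma}[Change of variables]\label{lem:jac}
For every $t\in[0,T]$ and every Borel function $\psi$ on $\R^d$ that is nonnegative or integrable,
\begin{equation}\label{eq:cov}
\int_{\R^d}\psi(X(t,x))\,JX(t,x)\,dx=\int_{\R^d}\psi(x)\,dx .
\end{equation}
Moreover, there is a Borel map $X^{-1}:Q\to\R^d$ such that, for every $t$, we have $X^{-1}(t,X(t,x))=x=X(t,X^{-1}(t,x))$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $\rho_h$ be given by Lemma~\ref{lem:dens} for the family $X$, so that $\rho_h(0,\cdot)=h$ a.e. We use Lemma~\ref{lem:key} with $w=\rho_h$, $a=-\nabla\cdot b$, $F(\theta)=\theta$ and $I=[0,\tau]$. For \emph{any} regular family $Z$ on $[0,\tau]$ and every $t\le\tau$, it gives
\begin{equation}\label{eq:rho}
\rho_h(t,Z(t,x))=h(Z(0,x))\exp\Big(-\int_0^t\nabla\cdot b(s,Z(s,x))\,ds\Big)\qquad\text{for a.e.\ }x .
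\end{equation}

First we take for $Z$ a backward flow. The field $-b(\tau-s,x)$ satisfies \eqref{eq:hyp} on $(0,\tau)$, so it has a flow $\tilde X$ by Theorem~\ref{thm:flow}. Then $Z(s,x)=\tilde X(\tau-s,x)$ is a regular family for $b$ with $Z(\tau,x)=x$. With $h=1$ and $t=\tau$, formula \eqref{eq:rho} shows that $\rho_1(\tau,\cdot)>0$ a.e. This holds for every $\tau\in(0,T]$, and trivially for $\tau=0$.

Next we take $Z=X$, for which \eqref{eq:rho} reads
\begin{equation}\label{eq:rhoX}
\rho_h(t,X(t,x))=\frac{h(x)}{JX(t,x)}\qquad\text{for a.e.\ }x .
\end{equation}
The case $h=1$ and the positivity of $\rho_1$ give \eqref{eq:cov}:
\[
\int_{\R^d}\psi(X)\,JX\,dx=\int_{\R^d}\frac{\psi(X)}{\rho_1(t,X)}\,dx=\int_{\R^d}\frac{\psi(y)}{\rho_1(t,y)}\,\rho_1(t,y)\,dy=\int_{\R^d}\psi\,dy .
\]
In particular, a Borel set is null if and only if its preimage under $X(t,\cdot)$ is null.

Finally, let $h_i(x)=\arctan x_i$ for $i=1,\dots,d$. Define the $i$-th component of $X^{-1}$ to be $\tan(\rho_{h_i}/\rho_1)$ where this makes sense, and $0$ elsewhere. By \eqref{eq:rhoX}, $X^{-1}(t,X(t,x))=x$ for a.e.\ $x$. The set $\{y:X(t,X^{-1}(t,y))\ne y\}$ therefore has a null preimage under $X(t,\cdot)$, so it is null.
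\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Existence]
Let $u$ be given by \eqref{eq:formula}. It is a Borel function, and $u(t,X(t,x))=U(t,x)$ for a.e.\ $(t,x)$. Take $\beta$ and $\phi$ as in Definition~\ref{def:ren}, and let
\[
\Psi=\beta(u)\big(\partial_t\phi+\nabla\cdot(\phi b)\big)+\phi\,(c-\nabla\cdot b)\,u\beta'(u).
\]
The bounds on $\beta$ imply $\Psi\in L^1(Q)$. For a.e.\ $x$, the function $t\mapsto\phi(t,X)\beta(U)JX$ is absolutely continuous and vanishes at $t=T$. By \eqref{eq:Uode} and the identity $\partial_tJX=\nabla\cdot b(t,X)\,JX$, its derivative is $\Psi(t,X)\,JX$. Hence
\[
-\phi(0,x)\beta(u_0(x))=\int_0^T\Psi(t,X(t,x))\,JX(t,x)\,dt\qquad\text{for a.e.\ }x .
\]
We integrate in $x$ and use \eqref{eq:cov}, first for $|\Psi|$ to justify Fubini's theorem and then for $\Psi$. The result is \eqref{eq:ren}.
\end{proof}

\section{Uniqueness}\label{sec:un}

The second application of Lemma~\ref{lem:key} identifies an arbitrary renormalized solution with \eqref{eq:formula}.

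\begin{proof}[Proof of Theorem~\ref{thm:main}, Uniqueness]
Let $u$ be a renormalized solution. Set $w(t,\cdot)=\arctan u(t,\cdot)$ for $t>0$ and $w(0,\cdot)=\arctan u_0$. The function $\beta=\arctan$ is admissible in Definition~\ref{def:ren}, and
\begin{equation}\label{eq:F}
z\beta'(z)=\frac{z}{1+z^2}=F(\arctan z),\qquad\text{where }F(\theta)=\sin\theta\cos\theta .
\end{equation}
Put $a=c-\nabla\cdot b$. Taking $\phi(t,x)=\eta(t)\varphi(x)$ in \eqref{eq:ren}, with $\eta\in C_c^\infty([0,T))$ arbitrary, we obtain the identity in \eqref{eq:weak} with $f=aF(w)$ for a.e.\ $t$. The exceptional times can be chosen independently of $\varphi$, since it is enough to consider a countable family of test functions that is dense in $C_c^1(\R^d)$.

Since $F$ is Lipschitz, Lemma~\ref{lem:key} applies with $Z=X$. For a.e.\ $t$ it gives $\arctan u(t,X(t,x))=\theta(t,x)$ for a.e.\ $x$, where $\theta(\cdot,x)$ is the only solution of
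\[
\partial_t\theta=a(t,X(t,x))\,F(\theta),\qquad\theta(0,x)=\arctan u_0(x).
\]
By \eqref{eq:Uode} and \eqref{eq:F}, the function $\arctan U(\cdot,x)$ solves this problem. Thus, for a.e.\ $t$, we have $u(t,X(t,x))=U(t,x)$ for a.e.\ $x$. By Lemma~\ref{lem:jac}, $u$ coincides a.e.\ in $Q$ with the function \eqref{eq:formula}.
\end{proof}

\begin{remark}
Apart from $b,\nabla\cdot b\in L^1_\loc(Q)$, the assumptions \eqref{eq:hyp} were used only through Theorems~\ref{thm:flow} and~\ref{thm:ren}. The proof therefore works for any such field that has a forward flow and a backward flow from each time $\tau$, provided that the product rule \eqref{eq:prod} holds for the fields $1_{(0,\tau)}(t)\,b$.
\end{remark}

\end{document}
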